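\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\title{General spaces of forms and their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the $j$-th power of a general
$u$-dimensional space of forms of degree $d$ in $m+1$ variables has the
dimension predicted by counting monomials whenever $u\geq 4j^{3m+1}$. This
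threshold does not involve $d$. For fixed $m$, the algebra generated by such a
space therefore has the expected Hilbert function in all degrees once $u$
exceeds a power of $\log d$, which answers a question of Boij and Conca outside
that small range. A corresponding maximal rank theorem holds for general
projections of Veronese re-embeddings of any projective scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

General forms are expected to satisfy as few relations as possible. For the
ideal that they generate, this expectation is made precise by Fr\"oberg's
conjecture~\cite{Fr}. Powers of this ideal were studied by Boij, Fr\"oberg and
Lundqvist~\cite{BFL}.

The same question can be asked about subalgebras. Let $S=\kk[x_0,\ldots,x_m]$
and let $W\subseteq S_d$ be a subspace of dimension $u$. The $j$-th graded
piece of the algebra $\kk[W]$ is the span $W^j\subseteq S_{jd}$ of all products
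of $j$ elements of $W$, and evidently
\begin{equation}\label{eq-bound}
\dim W^j\;\leq\;\min\left\{\binom{u+j-1}{j},\ \binom{jd+m}{m}\right\}.
\end{equation}
Boij and Conca~\cite{BC} raised the problem of deciding when a general $W$
attains this bound. They observed that it does not always do so: eight general
quadrics in four variables have a square of dimension $34$ rather than $35$.

In geometric terms, $W$ defines a projection to $\PP^{u-1}$ of the $d$-th
Veronese embedding of $\PP^m$, and equality in \eqref{eq-bound} says that this
projection has maximal rank in degree $j$. For curves, maximal rank is well
understood through the work of Hirschowitz on rational space
curves~\cite{Hir}, of Ballico and Ellia on general projections~\cite{BE1}, and
of Larson on general Brill--Noether curves~\cite{Lar}. Ballico and Ellia also
considered projections of ruled and Veronese surfaces~\cite{BE2}. We know of no
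earlier theorem that treats every dimension $m$ and every power $j$.

In this paper we show that a general $W$ attains \eqref{eq-bound} whenever
\[
u\geq 4j^{3m+1}.
\]
Two consequences follow. For fixed $m$ and $j$, and all $d\geq mj^{6j}$, there
are no exceptional values of $u$. For fixed $m$, the whole Hilbert function of
$\kk[W]$ is the expected one for all but $O((\log d)^{3m+1})$ of the roughly
$d^m/m!$ possible values of $u$. With a different threshold, the polynomial
ring may be replaced by the coordinate ring of any projective scheme. We do not
settle the values of $u$ below the threshold, where failures do occur.

The argument plays the kernel of the multiplication map against its cokernel.
If $F$ is a relation among general forms $w=(w_1,\ldots,w_u)$ and $\Lambda$ is
a linear functional vanishing on $W^j$, then $w$ is a critical point of the
function $w\mapsto\Lambda(F(w))$. The codimension of this critical locus is
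bounded below by a multiple of the \emph{product} of a rank of $F$ and a rank
of $\Lambda$, while the number of parameters on which $\Lambda$ depends is only
linear in its rank. This forces every relation to have small rank, and there
are too few forms of small rank to supply a relation for every $w$.

Several ingredients have a history. Measuring a form by the codimension of its
singular locus goes back to Birch~\cite{Bir}, and Browning and Vishe~\cite{BV}
used the circle method to count the conditions imposed by an identity $F(w)=0$
in binary forms. Sorting possible relations by rank is the method of Cascudo,
Cramer, Mirandola and Z\'emor~\cite{CCMZ} for squares of random linear codes.
Tangent spaces to catalecticant loci are treated by Iarrobino and
Kanev~\cite{IK}, and strongly stable spaces of monomials are used in~\cite{BC}
to study the smallest possible value of $\dim W^j$.

\subsection{Outline}

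Section~\ref{sec-monomials} collects what we need about leading monomials. Its
main technical result, the Substitution Lemma (Lemma~\ref{lem-sub}), bounds
from below the number of conditions imposed on $w$ by asking that several
polynomials in $w$ lie in a given subspace.

In Section~\ref{sec-ranks} we attach ranks to forms and to functionals, bound
the dimensions of the loci of small rank, and prove the product estimate for
critical loci. Section~\ref{sec-maximal} turns these estimates into a criterion
for maximal rank. We apply it to polynomial rings in Theorem~\ref{thm-poly} and
to standard graded algebras in Theorem~\ref{thm-general}.

Section~\ref{sec-hilbert} deduces the statements about Hilbert functions and
projections, and describes the range that remains open.

\section{Monomials in general coordinates}\label{sec-monomials}

\subsection{Conventions}

The field $\kk$ is algebraically closed of characteristic zero. We fix $m\geq1$
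and put
\[
S=\kk[x_0,\ldots,x_m],\qquad P=\kk[y_1,\ldots,y_u],
\]
with their usual gradings. A statement holds for a \emph{general} point if it
holds on a dense Zariski open set. A linear map has \emph{maximal rank} if it
is injective or surjective. The dimension of a reducible variety is the largest
dimension of a component.

A \emph{cone} is a nonempty closed subset of a vector space that is stable
under scalars. If $Y\subseteq V$ is a cone and $\pi\colon V'\to V$ is linear,
then
\begin{equation}\label{eq-cone}
\codim_{V'}\pi^{-1}(Y)\leq\codim_V Y.
\end{equation}
Indeed, every component of $Y$ meets $\pi(V')$ at the origin, so the affine
dimension theorem applies.

\subsection{Standard monomials}

Order the monomials of $S$ lexicographically, with $x_0>\cdots>x_m$. Given a
subspace $E\subseteq S_D$, call a monomial of degree $D$ \emph{standard} for
$E$ if it is not the largest monomial of any nonzero element of $E$. The
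standard monomials form a basis of $S_D/E$, so there are $\codim E$ of them.

By Galligo's theorem, after a general linear change of coordinates the leading
monomials of $E$ form a strongly stable set; apply
\cite[Theorems 15.18, 15.20 and 15.23]{Eis} to the ideal generated by $E$. We
use only the following consequence. In such coordinates,
\begin{equation}\label{eq-stable}
x^\beta\text{ standard},\ \ i<m,\ \ \beta_i>0
\quad\Longrightarrow\quad x^\beta x_m/x_i\text{ standard}.
\end{equation}

\begin{lem}[Rounding Lemma]\label{lem-round}
Let $t,d\geq1$ and let $E\subseteq S_{td}$ be a subspace. After a general
linear change of coordinates, the set
\[
\mathcal A(E)=\{\alpha\in\N^{m+1}:|\alpha|=d\text{ and }x^{t\alpha}
\text{ is standard for }E\}
\]
has at least $t^{-m}\codim E$ elements.
\end{lem}

\begin{proof}
Given a standard monomial $x^\beta$, put $\alpha_i=\lfloor\beta_i/t\rfloor$ for
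$i<m$ and $\alpha_m=d-\sum_{i<m}\alpha_i$, which is nonnegative. Then
$x^{t\alpha}$ is obtained from $x^\beta$ by moves of the form
\eqref{eq-stable}, so $\alpha\in\mathcal A(E)$. Each $\alpha$ arises from at
most $t^m$ exponents $\beta$.
\end{proof}

\subsection{Substituting forms into forms}

For $G\in P_t$ and $w=(w_1,\ldots,w_u)\in (S_d)^u$, substitution gives an
element $G(w)\in S_{td}$.

\begin{lem}[Substitution Lemma]\label{lem-sub}
Let $t,d\geq1$. Suppose that the common zero locus of $G_1,\ldots,G_s\in P_t$
has codimension $a$ in $\kk^u$, and let $E\subseteq S_{td}$ be a subspace. Then
\[
Z=\{w\in (S_d)^u: G_i(w)\in E\text{ for }1\leq i\leq s\}
\]
satisfies $\codim Z\geq a\,t^{-m}\codim E$.
\end{lem}

\begin{proof}
Discard those $G_i$ that are zero. A change of the coordinates $x_i$ acts
compatibly on $E$ and $Z$, so we may assume that the conclusion of
Lemma~\ref{lem-round} holds.

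For a standard monomial $x^\beta$, let $\varphi_\beta(f)$ be the coefficient of
$x^\beta$ when the class of $f$ in $S_{td}/E$ is expanded in standard
monomials. Reduction modulo $E$ replaces a nonstandard monomial by smaller
monomials. Hence
\begin{equation}\label{eq-triangular}
\varphi_\beta(E)=0,\qquad \varphi_\beta(x^\beta)=1,\qquad
\varphi_\beta(x^\gamma)=0\ \text{ if }x^\gamma<x^\beta .
\end{equation}
Write $w=\sum_{|\alpha|=d}z_\alpha x^\alpha$ with $z_\alpha\in\kk^u$. The
entries of the vectors $z_\alpha$ are coordinates on $(S_d)^u$. Let $I$ be the
homogeneous ideal in these coordinates generated by the polynomials
\[
\varphi_{t\alpha}(G_i(w)),\qquad \alpha\in\mathcal A(E),\quad 1\leq i\leq s.
\]
It vanishes on $Z$.

Choose an integral linear form $\ell$ on $\mathbb Z^{m+1}$ such that
$\ell(\gamma)>\ell(\beta)+td^2$ whenever $x^\gamma>x^\beta$ are monomials of
degree $td$. Give each entry of $z_\alpha$ the weight
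$\ell(\alpha)+\|\alpha\|^2$, where $\|\cdot\|$ is the Euclidean norm. We claim
that the part of lowest weight in $\varphi_{t\alpha}(G_i(w))$ is
$G_i(z_\alpha)$.

A term in the coefficient of $x^\gamma$ in $G_i(w)$ is a product of entries of
vectors $z_{\alpha^1},\ldots,z_{\alpha^t}$ with $\sum_h\alpha^h=\gamma$. Its
weight is $\ell(\gamma)+\sum_h\|\alpha^h\|^2$. By \eqref{eq-triangular}, only
$x^\gamma\geq x^{t\alpha}$ can contribute. If $x^\gamma>x^{t\alpha}$, the
weight exceeds $\ell(t\alpha)+t\|\alpha\|^2$, because $\|\alpha\|\leq d$. If
$\gamma=t\alpha$, the weight equals
\[
\ell(t\alpha)+t\|\alpha\|^2+\sum_h\|\alpha^h-\alpha\|^2 .
\]
The minimum thus occurs exactly when every $\alpha^h$ equals $\alpha$, and
these terms add up to $G_i(z_\alpha)$. This proves the claim.

The ideal of lowest weight parts of elements of $I$ has the same Hilbert
function as $I$, and hence the same codimension. It contains every
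$G_i(z_\alpha)$ with $\alpha\in\mathcal A(E)$. For different $\alpha$ these
polynomials involve disjoint sets of variables, so together they cut out a
variety of codimension $a\,|\mathcal A(E)|$. Therefore
$\codim Z\geq a\,|\mathcal A(E)|\geq a\,t^{-m}\codim E$.
\end{proof}

\section{Ranks of forms and functionals}\label{sec-ranks}

Throughout this section $j\geq2$ and $d\geq1$.

\subsection{The Birch rank of a form}

\begin{defn}
The \emph{Birch rank} $B(F)$ of $F\in P_j$ is the codimension in $\kk^u$ of the
common zero locus of the partial derivatives of $F$.
\end{defn}

This zero locus is a cone, so the sets $\{F:B(F)\leq a\}$ are closed by upper
semicontinuity of fiber dimension.

\begin{prop}\label{prop-birch}
For every integer $a\geq0$,
\[
\dim\{F\in P_j:B(F)\leq a\}\;\leq\; a\dim P_{j-1}\;\leq\;\frac{aj}{u}\dim P_j .
\]
\end{prop}

\begin{proof}
The second inequality holds because $j\dim P_j=(u+j-1)\dim P_{j-1}$. The first
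is trivial for $a\geq u$, so assume $a<u$.

Let $\mathcal F$ be an irreducible component of the locus in question. The
variety $\{(F,y)\in\mathcal F\times\kk^u:dF_y=0\}$ has fibers of dimension at
least $u-a$ over $\mathcal F$. It therefore has a component $\mathcal I$ that
dominates $\mathcal F$ with $\dim\mathcal I\geq\dim\mathcal F+u-a$. By generic
smoothness, a dense open subset $\mathcal I^\circ$ maps smoothly to the smooth
locus of $\mathcal F$. Fix $F$ in its image and let $Y\subseteq\kk^u$ be an
irreducible component of the fiber of $\mathcal I^\circ$ over $F$. Then
$\dim Y\geq u-a$.

Let $\dot F\in T_F\mathcal F$ and $y\in Y$, and lift $\dot F$ to a tangent
vector $(\dot F,\dot y)$ of $\mathcal I^\circ$ at $(F,y)$. By Euler's formula
the function $(F,y)\mapsto F(y)$ vanishes on $\mathcal I$. Differentiating it
gives
\[
0=\dot F(y)+dF_y(\dot y)=\dot F(y).
\]
So every element of $T_F\mathcal F$ vanishes on $Y$. Some $u-a$ of the
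coordinates $y_i$ are algebraically independent on $Y$, and no nonzero form in
those coordinates alone can lie in $T_F\mathcal F$. Thus $\dim T_F\mathcal F$
is at most the number of monomials of degree $j$ divisible by one of the other
$a$ coordinates, which is at most $a\dim P_{j-1}$.
\end{proof}

\subsection{The catalecticant rank of a functional}

\begin{defn}
The \emph{catalecticant rank} $\rho(\Lambda)$ of $\Lambda\in S_{jd}^*$ is the
rank of the bilinear form
\[
S_d\times S_{(j-1)d}\to\kk,\qquad (f,g)\mapsto\Lambda(fg).
\]
Its two kernels are denoted by $K_\Lambda\subseteq S_d$ and
$K'_\Lambda\subseteq S_{(j-1)d}$.
\end{defn}

Both kernels have codimension $\rho(\Lambda)$. The sets
$\{\Lambda:\rho(\Lambda)\leq r\}$ are closed, and $\rho(\Lambda)=0$ only for
$\Lambda=0$.

\begin{prop}\label{prop-cat}
For every integer $r\geq0$,
\[
\dim\{\Lambda\in S_{jd}^*:\rho(\Lambda)\leq r\}\leq 2j^m r.
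\]
\end{prop}

\begin{proof}
Let $\mathcal L$ be an irreducible component, and choose
$\Lambda\in\mathcal L$ at which $\rho$ takes its largest value $r_0\leq r$ on
$\mathcal L$. At a bilinear form of rank $r_0$, the tangent space to the
variety of forms of rank at most $r_0$ consists of the forms that vanish on the
product of the two kernels. Hence $T_\Lambda\mathcal L$ annihilates the span
$E=K_\Lambda K'_\Lambda\subseteq S_{jd}$, and $\dim\mathcal L\leq\codim E$.

Choose coordinates for $E$ as in Lemma~\ref{lem-round}, with $t=j$, and let
$\alpha\in\mathcal A(E)$. If $x^\alpha$ were a leading monomial of $K_\Lambda$
and $x^{(j-1)\alpha}$ a leading monomial of $K'_\Lambda$, then $x^{j\alpha}$
would be a leading monomial of $E$. So $x^\alpha$ is standard for $K_\Lambda$
or $x^{(j-1)\alpha}$ is standard for $K'_\Lambda$. Each alternative holds for
at most $r_0$ exponents $\alpha$. Thus
$\codim E\leq j^m|\mathcal A(E)|\leq 2j^mr$.
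\end{proof}

\subsection{Pairing a form with a functional}

Let $\Crit(F,\Lambda)\subseteq (S_d)^u$ be the set of points at which the
differential of the function $w\mapsto\Lambda(F(w))$ vanishes.

\begin{prop}\label{prop-pairing}
Let $F\in P_j$ and $\Lambda\in S_{jd}^*$.
\begin{enumerate}[1)]
\item $\codim\Crit(F,\Lambda)\geq (j-1)^{-m}B(F)\rho(\Lambda)$.
\item If $F\neq0$, then $\codim\{w\in (S_d)^u:F(w)=0\}\geq j^{-m}\dim S_{jd}$.
\end{enumerate}
\end{prop}

\begin{proof}
The derivative of $\Lambda(F(w))$ in the direction $v\in (S_d)^u$ is
$\sum_i\Lambda\big(v_i\,(\partial F/\partial y_i)(w)\big)$. So $w$ is critical
if and only if $(\partial F/\partial y_i)(w)\in K'_\Lambda$ for all $i$.
Part~1) is Lemma~\ref{lem-sub} for these partial derivatives, with $t=j-1$ and
$E=K'_\Lambda$. Part~2) is the same lemma for the single form $F$, with $t=j$,
$a=1$ and $E=0$.
\end{proof}

\section{Maximal rank}\label{sec-maximal}

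\subsection{A criterion}

We now isolate the way in which the four preceding estimates are combined. Let
$V$, $Q$, $T$ be finite-dimensional vector spaces and let
\[
\mu\colon V\to\Hom(Q,T),\qquad w\mapsto\mu_w,
\]
be a polynomial map. For $F\in Q$ write $F(w)=\mu_w(F)$, and for
$\Lambda\in T^*$ let $\Crit(F,\Lambda)\subseteq V$ be the critical locus of
$w\mapsto\Lambda(F(w))$. By a \emph{rank function} on a vector space we mean a
function with values in $\N$ whose sublevel sets are closed. On an irreducible
variety, a bounded rank function takes its maximum on a dense open set.

\begin{prop}[Kernel and cokernel criterion]\label{prop-criterion}
Let $B$ and $\rho$ be bounded rank functions on $Q$ and $T^*$, with
$\rho(\Lambda)\geq1$ for $\Lambda\neq0$. Suppose that
$\theta,\kappa,\lambda>0$ and $\sigma\geq1$ satisfy
\begin{enumerate}[(a)]
\item $\dim\{F:B(F)\leq a\}\leq\theta a\dim Q$ for all $a\in\N$;
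\item $\dim\{\Lambda:\rho(\Lambda)\leq r\}\leq\kappa r$ for all $r\in\N$;
\item $\codim\Crit(F,\Lambda)\geq B(F)\rho(\Lambda)/\lambda$ for all $F$ and
$\Lambda$;
\item $\codim\{w:F(w)=0\}\geq(\dim T)/\sigma$ for all $F\neq0$.
\end{enumerate}
If $2\theta\kappa\lambda\sigma<1$, then $\mu_w$ has maximal rank for general
$w\in V$.
\end{prop}

\begin{proof}
Let $\Omega\subseteq V$ be the dense open set on which the rank of $\mu_w$ is
largest. Suppose that, for $w\in\Omega$, the kernel and the cokernel of $\mu_w$
are both nonzero.

\textit{Step 1: differentiating the cokernel.} The variety
\[
\mathcal C=\{(w,\Lambda)\in\Omega\times T^*:\Lambda\circ\mu_w=0\}
\]
is a vector bundle of positive rank over $\Omega$. Let $\mathcal L$ be the
closure of its image in $T^*$, let $N=\dim\mathcal L$, and let $r$ be the
maximum of $\rho$ on $\mathcal L$. Then $r\geq1$, and $N\leq\kappa r$ by (b).

For $(w,\Lambda)\in\mathcal C$ consider the linear subspace
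\[
\mathcal G(w,\Lambda)=\{F\in Q:w\in\Crit(F,\Lambda)\}.
\]
There is a dense open set $\mathcal C^\circ\subseteq\mathcal C$ on which
$\Lambda$ is a smooth point of $\mathcal L$, $\rho(\Lambda)=r$, and
$\mathcal G(w,\Lambda)$ has constant dimension.

Fix $(w,\Lambda)\in\mathcal C^\circ$. Every $v\in V$ lifts to a tangent vector
$(v,\dot\Lambda)$ of $\mathcal C$, and then
$\dot\Lambda\in T_\Lambda\mathcal L$. For each fixed $F\in Q$ the function
$\Lambda(F(w))$ vanishes identically on $\mathcal C$, so
\[
\dot\Lambda(F(w))+\Lambda\big(dF_w(v)\big)=0 .
\]
It follows that $\mathcal G(w,\Lambda)$ contains every $F$ for which $F(w)$ is
annihilated by $T_\Lambda\mathcal L$. In particular,
\begin{equation}\label{eq-G}
\ker\mu_w\subseteq\mathcal G(w,\Lambda),\qquad
\dim\mathcal G(w,\Lambda)\geq\dim Q-N .
\end{equation}

\textit{Step 2: all relations have small rank.} The spaces
$\mathcal G(w,\Lambda)$ form a vector bundle $\mathcal G$ over
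$\mathcal C^\circ$. It is irreducible, and \eqref{eq-G} gives
\[
\dim\mathcal G\geq\dim V+\dim Q-N.
\]
Let $a$ be the maximum of $B(F)$ over all $(w,\Lambda,F)\in\mathcal G$. Project
the dense open subset of $\mathcal G$ on which $B(F)=a$ to
$\mathcal L\times Q$. The fiber over $(\Lambda,F)$ is contained in
$\Crit(F,\Lambda)$, so (c) gives
\[
\dim\mathcal G\leq N+\dim Q+\dim V-\frac{ar}{\lambda}.
\]
Comparing the two bounds, we find $ar/\lambda\leq2N\leq2\kappa r$. Since
$r\geq1$,
\begin{equation}\label{eq-a}
a\leq2\kappa\lambda .
\end{equation}
The image $\Omega^\circ$ of $\mathcal C^\circ$ in $\Omega$ is open and dense.
By \eqref{eq-G}, every $F\in\ker\mu_w$ with $w\in\Omega^\circ$ has
$B(F)\leq a$.

\textit{Step 3: counting relations.} Let $k\geq1$ be the dimension of
$\ker\mu_w$ for $w\in\Omega$. The variety
\[
\{(w,F):w\in\Omega^\circ,\ 0\neq F\in\ker\mu_w\}
\]
has dimension $\dim V+k$. It maps to $\{F:B(F)\leq a\}$, and by (d) the fibers
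have dimension at most $\dim V-(\dim T)/\sigma$. Put
$\varepsilon=2\theta\kappa\lambda$. Using (a), \eqref{eq-a}, and the inequality
$\dim Q\leq k+\dim T$, we obtain
\[
k+\frac{\dim T}{\sigma}\;\leq\;\varepsilon\dim Q\;\leq\;
\varepsilon k+\varepsilon\dim T .
\]
This is impossible, because $\varepsilon<1/\sigma\leq1$ and $k\geq1$.
\end{proof}

\subsection{Polynomial rings}

\begin{thm}\label{thm-poly}
Let $m\geq1$, $d\geq1$, $j\geq2$ and $u\geq4j^{3m+1}$. For general
$w\in (S_d)^u$, the map
\[
\mu_w\colon P_j\to S_{jd},\qquad F\mapsto F(w),
\]
has maximal rank. In particular, if also $u\leq\dim S_d$, then a general
$u$-dimensional subspace $W\subseteq S_d$ satisfies
\[
\dim W^j=\min\left\{\binom{u+j-1}{j},\ \binom{jd+m}{m}\right\}.
\]
\end{thm}

\begin{proof}
Take $V=(S_d)^u$, $Q=P_j$ and $T=S_{jd}$, with the Birch rank and the
catalecticant rank. Propositions~\ref{prop-birch}, \ref{prop-cat}
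and~\ref{prop-pairing} verify conditions (a)--(d) of
Proposition~\ref{prop-criterion} with
\[
\theta=j/u,\qquad\kappa=2j^m,\qquad\lambda=(j-1)^m,\qquad\sigma=j^m .
\]
Then $2\theta\kappa\lambda\sigma=4j^{2m+1}(j-1)^m/u<1$. The image of $\mu_w$ is
the $j$-th power of the span of $w_1,\ldots,w_u$, which gives the last
assertion.
\end{proof}

\begin{rem}
The condition on $w$ is the nonvanishing of some maximal minor of a matrix
whose entries are polynomials over $\mathbb Z$. Theorem~\ref{thm-poly}
therefore holds over every field of characteristic zero.
\end{rem}

\subsection{Standard graded algebras}

Let $R$ be a commutative graded $\kk$-algebra with $R_0=\kk$, generated by the
finite-dimensional space $R_1$, and of Krull dimension $m+1\geq2$. We do not
assume that $R$ is reduced or equidimensional. Choose a Noether normalization
$S\subseteq R$ generated by linear forms. Suppose that $R$ is generated as an
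$S$-module by $\gamma$ homogeneous elements of degree at most $e$, and put
\[
C_R=4\gamma^2(e+1)^m .
\]
Since $\dim S_i$ is nondecreasing in $i$, we have
\begin{equation}\label{eq-dimR}
\dim R_i\leq\gamma\dim S_i\leq\gamma(i+1)^m .
\end{equation}

\begin{thm}\label{thm-general}
Let $d\geq1$, $j\geq2$ and $u\geq C_R\,j^{4m+1}$. For general $w\in (R_d)^u$,
the map $\mu_w\colon P_j\to R_{jd}$, $F\mapsto F(w)$, has maximal rank.
\end{thm}

\begin{proof}
If $d\leq e$, then $u\geq\dim R_d$ by \eqref{eq-dimR}. In this case a general
$w$ spans $R_d$, and $\mu_w$ is surjective.

Assume $d>e$ and put $d'=d-e$. Then $R_{jd}=R_{je}S_{jd'}$. By polarization,
$R_{je}$ is spanned by $j$-th powers of elements of $R_e$. Choose
$g_1,\ldots,g_s\in R_e$ whose $j$-th powers form a basis of $R_{je}$. By
\eqref{eq-dimR},
\[
s\leq\gamma(je+1)^m\leq\gamma(e+1)^mj^m .
\]
For $\Lambda\in R_{jd}^*$ define $\Lambda_i\in S_{jd'}^*$ by
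$\Lambda_i(f)=\Lambda(g_i^jf)$. The linear map
$\Lambda\mapsto(\Lambda_1,\ldots,\Lambda_s)$ is injective. Set
\[
\rho(\Lambda)=\max_i\rho(\Lambda_i).
\]
This is a bounded rank function that is positive away from zero. We check the
conditions of Proposition~\ref{prop-criterion} for $V=(R_d)^u$, $Q=P_j$ and
$T=R_{jd}$.

Condition (a) holds with $\theta=j/u$, as before. Condition (b) holds with
$\kappa=2sj^m$, by Proposition~\ref{prop-cat} applied to each $\Lambda_i$.

For (c), consider the linear map
$\pi_i\colon (S_{d'})^u\to (R_d)^u$, $w'\mapsto g_iw'$. We have
$\Lambda(F(g_iw'))=\Lambda_i(F(w'))$, and therefore
$\pi_i^{-1}(\Crit(F,\Lambda))\subseteq\Crit(F,\Lambda_i)$. Since
$\Crit(F,\Lambda)$ is a cone, \eqref{eq-cone} and
Proposition~\ref{prop-pairing} give
\[
\codim\Crit(F,\Lambda)\geq\codim\Crit(F,\Lambda_i)
\geq(j-1)^{-m}B(F)\rho(\Lambda_i)
\]
for every $i$. Hence (c) holds with $\lambda=(j-1)^m$.

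For (d), apply \eqref{eq-cone} to the inclusion $(S_d)^u\subseteq (R_d)^u$. If
$F\neq0$, then Proposition~\ref{prop-pairing} and \eqref{eq-dimR} give
\[
\codim\{w\in (R_d)^u:F(w)=0\}\geq j^{-m}\dim S_{jd}
\geq\frac{\dim R_{jd}}{\gamma j^m}.
\]
So we may take $\sigma=\gamma j^m$. Finally,
\[
2\theta\kappa\lambda\sigma=\frac{4s\gamma j^{2m+1}(j-1)^m}{u}
<\frac{C_R\,j^{4m+1}}{u}\leq1 . \qedhere
\]
\end{proof}

\section{Hilbert functions and projections}\label{sec-hilbert}

\subsection{A fixed power}

When the degree is large, the restriction on $u$ disappears.

\begin{cor}\label{cor-fixed}
Let $j\geq2$. If $d\geq mj^{6j}$, then for every $u\leq\dim S_d$ a general
$u$-dimensional subspace $W\subseteq S_d$ attains the bound \eqref{eq-bound}.
For $R$ as above, there is a number $d_0(R,j)$ such that
\[
\dim W^j=\min\left\{\binom{u+j-1}{j},\ \dim R_{jd}\right\}
\]
for all $d\geq d_0(R,j)$, all $u\leq\dim R_d$, and general $u$-dimensional
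$W\subseteq R_d$.
\end{cor}

\begin{proof}
Put $u_0=4j^{3m+1}$, so that $u_0\leq j^{6m}$. Theorem~\ref{thm-poly} covers
$u\geq u_0$. We have
\[
\binom{u_0+j-1}{j}\leq u_0^{\,j}\leq j^{6mj}\leq(d/m)^m\leq\dim S_{jd},
\]
so $\mu_w$ is injective for a general $u_0$-tuple. It is then injective for
every subtuple, which covers $u<u_0$. For $R$, argue in the same way with
$u_0=C_Rj^{4m+1}$, using that $\dim R_{jd}\geq\dim S_{jd}$ tends to infinity
with $d$.
\end{proof}

\subsection{All powers at once}

Let $J=J(m,d)$ be the least integer with
\[
J\geq m+1\qquad\text{and}\qquad J^J\geq d .
\]
For fixed $m$ we have $J=(1+o(1))\log d/\log\log d$ as $d\to\infty$.

\begin{thm}\label{thm-hilbert}
Let $W\subseteq R_d$ be a general subspace of dimension
$u\geq C_R\,J^{4m+1}$. Then
\[
\dim W^j=\min\left\{\binom{u+j-1}{j},\ \dim R_{jd}\right\}
\qquad\text{for all }j\geq0,
\]
and $W^j=R_{jd}$ for all $j\geq J$. If $R=S$, it is enough to assume
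$u\geq4J^{3m+1}$.
\end{thm}

\begin{proof}
For $R=S$ take $\gamma=1$ and $e=0$. In either case $u\leq\dim R_d$ forces
$d>e$, by \eqref{eq-dimR}. The formula is trivial for $j\leq1$, and for
$2\leq j\leq J$ it follows from Theorem~\ref{thm-general} or
Theorem~\ref{thm-poly}. Under either hypothesis $u\geq\gamma J^{3m+1}$, and so
\[
\binom{u+J-1}{J}\geq\Big(\frac uJ\Big)^J\geq\gamma J^{3mJ}
\geq\gamma(Jd+1)^m\geq\dim R_{Jd}.
\]
Here we used $Jd+1\leq J^{J+2}\leq J^{3J}$. Hence $W^J=R_{Jd}$.

The ring $R/(x_0^d,\ldots,x_m^d)$ vanishes in degrees greater than
$(m+1)(d-1)+e$, and in particular in degree $(m+2)d$. Since $u\geq m+1$,
semicontinuity shows that $R/(W)$ also vanishes in degree $(m+2)d$ for general
$W$. It then vanishes in all higher degrees. Thus $WR_{jd}=R_{(j+1)d}$ for all
$j\geq m+1$, and induction gives $W^j=R_{jd}$ for all $j\geq J$. For these $j$
the formula follows, since $\dim W^j$ never exceeds either entry of the
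minimum. Only finitely many open conditions on $W$ have been used.
\end{proof}

\begin{cor}
Let $X$ be a projective scheme of dimension $m\geq1$ with a very ample line
bundle $L$. There is a constant $C$ with the following property. For all
sufficiently large $d$ and all $u$ with
\[
C(\log d)^{4m+1}\leq u\leq h^0(X,L^{d}),
\]
a general $u$-dimensional subspace of $H^0(X,L^d)$ embeds $X$ in $\PP^{u-1}$,
and the restriction map
\[
H^0(\PP^{u-1},\mathcal O(j))\to H^0(X,L^{jd})
\]
has maximal rank for every $j\geq1$.
\end{cor}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of the embedding defined by $L$, so
that $R_i=H^0(X,L^i)$ for all large $i$. Apply Theorem~\ref{thm-hilbert}. Since
$W^j=R_{jd}$ for large $j$, the closed subscheme
$\Proj\kk[W]\subseteq\PP^{u-1}$ is isomorphic to $X$.
\end{proof}

\subsection{The remaining range}

Some restriction on the parameters is necessary, as the next two remarks show.

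\begin{rem}
We recall why the example of~\cite{BC} fails. The annihilator of eight general
quadrics in four variables is a general pencil of dual quadrics, which can be
simultaneously diagonalized. In suitable coordinates $W$ then contains all
$x_ax_b$ with $a\neq b$. The identities
\[
(x_0x_1)(x_2x_3)=(x_0x_2)(x_1x_3)=(x_0x_3)(x_1x_2)
\]
give two independent relations, so $\dim W^2\leq36-2<35=\dim S_4$.
\end{rem}

\begin{rem}
Failures also occur for arbitrarily large $d$. Take $u=m+2$. A general $W$ maps
$\PP^m$ onto a hypersurface of degree at most $d^m$, so there is a relation of
degree $j=d^m$. However,
\[
\binom{d^m+m+1}{m+1}\Big/\binom{d^{m+1}+m}{m}\longrightarrow\frac1{m+1}
\qquad(d\to\infty).
\]
For large $d$ the map $P_j\to S_{jd}$ is therefore neither injective nor
surjective. In particular, the lower bound on $u$ in
Theorem~\ref{thm-hilbert} cannot be dropped.
\end{rem}

We do not know whether that lower bound can be replaced by one depending only
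on $m$. Our results also give no information when $d$ is fixed and the number
of variables is large, since the threshold then exceeds $\dim S_d$.

\end{document}
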